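\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
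\numberwithin{equation}{section}

\begin{document}

\title[Regularity of normal varieties singular along curves]
{Regularity of structure sheaves\\ of normal varieties singular along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\pp^N$ be a non-degenerate normal projective variety of dimension $n$, codimension $e$ and degree $d$ in characteristic zero. We prove the Eisenbud--Goto bound $\reg(\oo_X)\le d-e$ when the singular locus of $X$ has dimension at most one and $n\le 12$, with no condition on the type of the singularities. In every dimension, we prove it for arbitrary isolated singularities, and we also allow singular curves of generic embedding dimension at most $n+2$. This extends the theorem of Moraga, Park and Song on isolated $\qq$-Gorenstein singularities. The cases of equality are determined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
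\tableofcontents

\section*{Introduction}

Let $X\subseteq\pp^N$ be a non-degenerate projective variety of dimension $n$, codimension $e\ge1$ and degree $d$. The Castelnuovo--Mumford regularity $\reg(\oo_X)$ is the least integer $r$ such that $H^i(X,\oo_X(r-i))=0$ for all $i>0$. The Eisenbud--Goto conjecture \cite{EG} has two halves: that $X$ is $(d-e)$-normal, and that
\begin{equation}\label{bound}
\reg(\oo_X)\le d-e .
\end{equation}
By the examples of McCullough and Peeva \cite{MP}, even \eqref{bound} is false without some restriction on the singularities.

For smooth varieties, \eqref{bound} is due to Noma \cite{Noma14} and to Kwak and Park \cite{KP}. The proof rests on the positivity of double-point divisors, an idea going back to Mumford \cite{BM}; see \cite{CP} for recent work on these divisors. The bound is also known for all surfaces and for threefolds with isolated singularities, where it follows from the full conjecture for a hyperplane section (see \cite[\S2.1]{KP}). In arbitrary dimension, Moraga, Park and Song \cite{MPS} proved it for normal varieties with isolated $\qq$-Gorenstein singularities.

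Their proof produces, by Nadel vanishing, a subscheme $Z$ supported on the singular locus with $H^i(\oo_X(k))\simeq H^i(\oo_Z(k))$ in the relevant range. For isolated singularities the right side vanishes trivially. Once $X$ is singular along a curve, $Z$ may be a non-reduced curve, and the double-point divisor gives no direct control of $H^1(\oo_Z(k))$. Our main result deals with this group, and it also removes the $\qq$-Gorenstein condition.

\begin{introthm}\label{main}
Let $X\subseteq\pp^N$ be a non-degenerate normal projective variety of dimension $n$, codimension $e$ and degree $d$, with $\dim\Sing(X)\le1$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $\Sing(X)$ is finite;
\item[(b)] $n\le12$;
\item[(c)] $X$ has embedding dimension at most $n+2$ at a general point of each curve in $\Sing(X)$.
\end{itemize}
Then $\oo_X$ is $(d-e)$-regular.
\end{introthm}

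The singularities need not be $\qq$-Gorenstein, Cohen--Macaulay, rational or log canonical. Condition (c) always holds when $e=2$. Taking linear sections, we also obtain vanishing for normal varieties with larger singular locus (Corollary \ref{slices}).

The proof separates two kinds of varieties. Call $X$ \emph{conical} if its projection from some line is not generically finite. A depth computation shows that a normal conical variety has $H^1(\oo_X(k))=0$ for all $k$. Every variety with a curve of non-birational centers is conical. This short argument replaces the classification by partial Gauss maps \cite{Noma18} and the intersection computation for which \cite{MPS} needs the $\qq$-Gorenstein condition.

For the other varieties, apart from smooth scrolls and the Veronese surface, we follow \cite{MPS} in passing to a subscheme $Z$, which we define without assuming that $K_X$ is $\qq$-Cartier. We then show that $H^1(\oo_Z(k))=0$ in three steps. Let $\pi\colon X\dashrightarrow X'\subseteq\pp^{n+1}$ be a general inner projection onto a hypersurface.
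\begin{itemize}
\item[(i)] As $\pi$ varies, the classes pulled back from the images $\pi(Z)$ span $H^1(\oo_Z(k))$.
\item[(ii)] The multiplier ideal $\jj(\pp^{n+1},(1-\varepsilon)X')$ vanishes on the scheme $\pi(Z)$.
\item[(iii)] Each curve in $\pi(Z)$ is an irreducible component of the zero locus of this ideal.
\end{itemize}
By (ii) and (iii), a second vanishing theorem, now on $\pp^{n+1}$, kills the classes in (i).

Step (iii) says that $X'$ is log canonical on a punctured neighborhood of the generic point of each such curve. To prove it we adapt to inner projections the transversality argument of Mather \cite{Mather73}, in the form given by Beheshti and Eisenbud \cite{BE}. The closest earlier statement is Doherty's theorem \cite{Doherty} that generic projection hypersurfaces of suitably embedded smooth varieties of dimension at most five are semi-log canonical.

We expect \eqref{bound} to hold for every normal variety with $\dim\Sing(X)\le1$, but we do not prove this. What remains open is the vanishing of the single group $H^1(\oo_X(d-e-1))$ when $n\ge13$ and (c) fails. Conditions (b) and (c) are used only in step (iii). Doherty's examples of generic projections that are not semi-log canonical, in dimension $30$ and higher, indicate that another idea is needed in high dimension.

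Our second result extends the description of equality in \cite{KP,MPS}.

\begin{introthm}\label{extremal}
Let $X$ be as in Theorem \ref{main}. Then $\reg(\oo_X)=d-e$ exactly when $X$ is a hypersurface, or $X$ is linearly normal and $d\le e+2$.
\end{introthm}

In \S\ref{prelim} we collect the facts we need on inner projections and prove a vanishing lemma for curves. In \S\ref{near} we study inner projections near a singular curve. In \S\ref{special} we reduce Theorem \ref{main} to a statement about $H^1$ and prove that statement for conical varieties. The general case is in \S\ref{general}, and Theorem \ref{extremal} is proved in \S\ref{equality}.

\section{Preliminaries}\label{prelim}

The results hold over any algebraically closed field of characteristic zero. By the Lefschetz principle we work over $\cc$. We write $H$ for the hyperplane class, $\langle\,\cdot\,\rangle$ for the linear span, and $\mathbb{T}_xX$ for the embedded Zariski tangent space.

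\subsection{Inner projections}

In this subsection $X\subseteq\pp^N$ is non-degenerate and normal, with $n\ge2$ and $e\ge2$. Let $\mathcal{C}(X)$ be the set of smooth points of $X$ from which $X$ does not project birationally.

\begin{notation}\label{notation}
Put $s=e-1$ and $d'=d-e+1$. Let $\xx=(x_1,\dots,x_s)\in X^s$ be general and let $\Pi=\langle x_1,\dots,x_s\rangle$. The scheme $X\cap\Pi$ consists of the reduced points $x_i$. Projection from $\Pi$ therefore defines a morphism
\[
\pi\colon\hat X\longrightarrow P=\pp^{n+1}
\]
on the blow-up $\hat X$ of $X$ at these points. It is birational onto a hypersurface $X'$ of degree $d'$. For $p\in P$, let $\Lambda_p\supset\Pi$ be the corresponding $s$-plane.

The Poincar\'e residue gives $\omega_{X'}\simeq\oo_{X'}(d'-n-2)$. Transported to $X$, this isomorphism is a rational section $\tau_\xx$ of the Weil divisor class
\[
D_{\mathrm{inn}}=(d'-n-2)H-K_X .
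\]
\end{notation}

The next theorem is due to Noma \cite[Theorems 1 and 3]{Noma14}. Its extension to normal varieties is given in \cite[\S2]{MPS}.

\begin{theorem}\label{noma}
Suppose that $X$ is not a scroll over a curve, the Veronese surface, or a cone over the Veronese surface. Then for general $\xx$ the morphism $\pi$ contracts no divisor, and $\tau_\xx\in H^0(X,\oo_X(D_{\mathrm{inn}}))$. Given $x\in\Sm(X)\setminus\mathcal{C}(X)$, the section $\tau_\xx$ does not vanish at $x$ for general $\xx$.
\end{theorem}

Here a \emph{scroll} is the birational image of a projective bundle $\pp(\mathcal{E})$ over a smooth curve, under a morphism given by a subsystem of $|\oo_{\pp(\mathcal{E})}(1)|$.

\begin{definition}
A projective variety of dimension at least two in $\pp^N$ is \emph{conical} if there is a line in $\pp^N$ such that projection from this line is not generically finite on the variety.
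\end{definition}

Hypersurfaces and cones are conical. The proof of part (1) below is the classical tangent space argument for non-birational centers; compare \cite{Segre,Noma18}.

\begin{lemma}\label{nonconical}
Suppose that $X$ is not conical.
\begin{enumerate}
\item If $C\subseteq X$ is an irreducible curve, then $X$ projects birationally from a general point of $C$. In particular, $\mathcal{C}(X)$ is finite.
\item If $X$ is a scroll over a curve, then it is a smooth scroll.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X$ is not a cone, its projection from any point is generically finite. Suppose that the degree is at least two for general $c\in C$. For general $(c,x)\in C\times X$, the line $\langle c,x\rangle$ then contains a third point $x'\in\Sm(X)$. The projection from $c$ is \'etale onto its image at both $x$ and $x'$, so
\[
\langle c,\mathbb{T}_xX\rangle=\langle c,\mathbb{T}_{x'}X\rangle .
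\]
Keep $x$ fixed and let $c=c(\lambda)$ move in $C$. We can follow $x'$ holomorphically and write $x'(\lambda)=c(\lambda)+a(\lambda)x$ for suitable representing vectors. Differentiating, we find that the line $\mathbb{T}_cC$ lies in $\langle c,\mathbb{T}_xX\rangle$. It therefore meets $\mathbb{T}_xX$. As $x$ is general, projection from $\mathbb{T}_cC$ is not generically finite on $X$, a contradiction. Finally, $\mathcal{C}(X)$ is constructible, so it must be finite.

(2) If $\pp(\mathcal{E})\to X$ contracts a curve, that curve meets every fiber, and $X$ is a cone. So this morphism is finite and birational. It is an isomorphism because $X$ is normal.
\end{proof}

\subsection{Multiplier ideals and vanishing theorems}

We refer to \cite[Chapter 9]{Laz} for multiplier ideals. If $D$ is an effective divisor on a smooth variety, the zero locus of $\jj((1-\varepsilon)D)$ for $0<\varepsilon\ll1$ is the \emph{non-lc locus} of $D$. We use two standard facts.
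\begin{itemize}
\item[(L1)] If the restriction of $D$ to a smooth subvariety is log canonical at a point, then so is $D$ \cite[Theorem 9.5.1]{Laz}.
\item[(L2)] If the lowest weight part of a polynomial, for some positive weights on the variables, is a squarefree monomial, then its divisor is log canonical at the origin. This follows from semicontinuity \cite[\S9.5.D]{Laz}.
\end{itemize}
We also need the following form of Koll\'ar vanishing, due to Ambro and Fujino.

\begin{theorem}[{\cite[Theorem 6.3]{Fujino}}]\label{AF}
Let $f\colon Y\to X$ be a morphism of projective varieties with $Y$ smooth. Let $\Gamma$ be a reduced simple normal crossing divisor on $Y$, and let $A$ be an ample Cartier divisor on $X$. Then $H^i(X,f_*\oo_Y(K_Y+\Gamma+f^*A))=0$ for $i>0$.
\end{theorem}

The next lemma allows us to ignore the components of a multiplier subscheme that do not contain the curves we are interested in.

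\begin{lemma}\label{curves}
Let $\Delta$ be an effective $\qq$-divisor of degree $\delta$ on $\pp^m$, and let $W$ be the subscheme defined by $\jj(\Delta)$. Let $Z'\subseteq W$ be a closed subscheme of dimension at most one, such that every irreducible curve in $Z'$ is an irreducible component of $W$. Then $H^1(\oo_{Z'}(k))=0$ for $k>\delta-m-1$.
\end{lemma}

\begin{proof}
Take a log resolution $\mu\colon Y\to\pp^m$. Let $G_i$ be the components of $\mu^*\Delta$ and the exceptional divisors. Choose $0<\eta\le k+m+1-\delta$ and $\Theta=\sum\theta_iG_i$, with small general positive rational $\theta_i$, such that $\eta\mu^*H-\Theta$ is ample. For $c\in[0,1]$ put
\[
D_c=\lfloor c\mu^*\Delta+\Theta\rfloor,\qquad
\mathfrak a_c=\mu_*\oo_Y(K_{Y/\pp^m}-D_c).
\]
Then $\mathfrak a_0=\oo_{\pp^m}$ and $\mathfrak a_1=\jj(\Delta)$, and $D_c$ increases by one prime divisor at a time. We have
\[
K_{Y/\pp^m}-D_c+k\mu^*H\equiv K_Y+\{c\mu^*\Delta+\Theta\}
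+\bigl((k+m+1-c\delta)\mu^*H-\Theta\bigr),
\]
and the last term is ample. The relative and absolute Kawamata--Viehweg vanishing theorems give $H^i(\mathfrak a_c(k))=0$ for $i>0$.

Let $\mathcal K\neq0$ be the quotient of two consecutive ideals in this chain, and let $G$ be the prime divisor added at that step. Then $H^1(\mathcal K(k))=0$. Moreover, $\mathcal K$ embeds in the direct image of a line bundle on $G$. Hence its support is the irreducible set $\mu(G)$, which lies in $W$.

The images of the $\mathfrak a_c$ give a finite filtration of $\oo_{Z'}$, and each graded piece $\mathcal K'$ is a quotient of such a sheaf $\mathcal K$. If $\dim\mu(G)\le1$, then $H^1(\mathcal K(k))\to H^1(\mathcal K'(k))$ is surjective. If $\dim\mu(G)\ge2$, then $\mu(G)$ contains no curve of $Z'$, so $\mathcal K'$ has finite support. In both cases $H^1(\mathcal K'(k))=0$.
\end{proof}

\section{Inner projection near a curve of singularities}\label{near}

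Throughout this section $X\subseteq\pp^N$ is non-degenerate, normal and not conical, with $\dim\Sing(X)=1$. In particular $n\ge3$ and $e\ge2$. We fix an irreducible curve $C\subseteq\Sing(X)$ and keep Notation \ref{notation}. The goal is Theorem \ref{lc}.

Put $X^\circ=\Sm(X)\setminus\Pi$. Let $L_i\subset P$ be the image of $\mathbb{T}_{x_i}X$. It is a linear subspace of codimension two, since $\Pi\cap\mathbb{T}_{x_i}X=\{x_i\}$.

\begin{lemma}\label{position}
The following hold for general $(c,\xx)\in C\times X^s$.
\begin{enumerate}
\item $\pi^{-1}(\pi(c))=\{c\}$ as sets.
\item For each $i$, no hyperplane of $P$ contains both $L_i$ and $\pi(C)$.
\item If $\dim\mathbb{T}_cX\le n+2$, then the kernel of $d\pi$ at $c$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $c$ first and then $\xx$.

(1) By Lemma \ref{nonconical}, projection from $c$ maps $X$ birationally onto a non-degenerate variety of codimension $s$. By the general position lemma, the span of $s$ general points of this variety meets it exactly in these reduced points. Hence, away from $c$, the scheme $X\cap\langle c,\Pi\rangle$ consists of the reduced points $x_i$. This gives (1).

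(2) Projection from $\mathbb{T}_cC$ is generically finite on $X$, and its image is non-degenerate of codimension $e-2$. Projection of a non-linear variety from one of its general points is generically finite. So projecting further from the $e-2$ points $x_j$ with $j\ne i$ gives a dominant map $X\dashrightarrow\pp^n$. It is \'etale at the general point $x_i$. Thus $\mathbb{T}_cC$, $\Pi$ and $\mathbb{T}_{x_i}X$ span $\pp^N$.

(3) The subspace $\mathbb{T}_cX$ has codimension at least $s-1$. As $X$ is non-degenerate, adjoining the $s$ general points $x_i$ raises its dimension by at least $s-1$. Therefore $\langle c,\Pi\rangle\cap\mathbb{T}_cX$ has dimension at most one.
\end{proof}

Let $T$ be a finite scheme, and let $j\colon T\hookrightarrow X^\circ\cap\Lambda_p$ be a closed embedding into a fiber of $\pi$. Define the $\oo_T$-module
\[
Q_j=\coker\bigl(d\pi\colon\Der(\oo_X,\oo_T)\longrightarrow T_pP\otimes\oo_T\bigr).
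\]
The source of $d\pi$ is free of rank $n$ and the target is free of rank $n+1$. The kernel contains $\Der(\oo_T,\oo_T)$, because $\pi$ is constant on $T$. Hence
\begin{equation}\label{lengthQ}
\dim Q_j\ge\length T+\dim\Der(\oo_T,\oo_T).
\end{equation}

For a general outer projection of a smooth variety, $T_pP\to Q_j$ is surjective by the argument of \cite{Mather73,BE}. The points $x_i$ move only inside $X$, so here one direction is missing at each of them. The next lemma recovers these directions from a subvariety of $P$.

\begin{lemma}\label{stable}
Fix a finite scheme $T$. For general $\xx$, the following holds for every irreducible subvariety $V\subseteq P$ that lies in no hyperplane containing one of the $L_i$. If $T$ embeds in $X^\circ\cap\Lambda_p$ for general $p\in V$, then for general $p\in V$ there is such an embedding $j$ for which $T_pP\to Q_j$ is surjective and vanishes on $T_pV$.
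\end{lemma}

\begin{proof}
Let $U\subseteq X^s$ be a dense open set on which Notation \ref{notation} applies. Let $\mathcal S$ be the reduced scheme of finite type parametrizing triples $(\xx,\Lambda,j)$, where $\xx\in U$, $\Lambda$ is an $s$-plane containing $\Pi$, and $j$ is a closed embedding of $T$ in $X^\circ\cap\Lambda$. Partition $\mathcal S$ into finitely many smooth locally closed subvarieties. By generic smoothness, after shrinking $U$, each of them is smooth over $U$. So at every point of $\mathcal S$, every tangent vector of $U$ lifts to $\mathcal S$.

Fix $\xx\in U$ and $V$ as in the statement. Choose an irreducible subvariety of the fiber $\mathcal S_\xx$ that dominates $V$, and a general point $(\xx,\Lambda_p,j)$ of it. Then every vector of $T_pV$ lifts to $\mathcal S_\xx$. By hypothesis, the projection $P\dashrightarrow\pp^1$ from $L_i$ is generically defined and non-constant on $V$. So we may assume that $p\notin L_i$ and that
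\begin{equation}\label{transverse}
T_pV+W_i=T_pP,\qquad\text{where } W_i=T_p\langle p,L_i\rangle .
\end{equation}

Choose homogeneous coordinates $z_0,\dots,z_s$ and $t=(t_0,\dots,t_n)$ on $\pp^N$ such that $\Lambda_p=\{t=0\}$ and $x_i$ is the coordinate point of $z_i$. On the chart $z_0=1$ the map $\pi$ is given by $t$, and we identify $T_pP$ with $\cc^{n+1}$. The $s$-planes near $\Lambda_p$ have equations
\[
t=z_0w_0+z_1w_1+\dots+z_sw_s,\qquad w_i\in\cc^{n+1}.
\]
A tangent vector to $\mathcal S$ thus gives vectors $w_0,\dots,w_s$. The first order condition that $j(T)$ stays in $\Lambda$ shows that
\begin{equation}\label{relation}
w_0+z_1w_1+\dots+z_sw_s=0\quad\text{in }Q_j .
\end{equation}
The first order condition that $x_i$ stays in $\Lambda$ says that $w_i$ is the $t$-component of the velocity of $x_i$. As this velocity ranges over the tangent space of $X$, the vector $w_i$ ranges over $W_i$.

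Let $Q_0\subseteq Q_j$ be the image of $T_pP$. Applying \eqref{relation} to vectors tangent to $\mathcal S_\xx$, we see that $T_pV$ maps to zero in $Q_j$. Hence so does $z_iT_pV$. Applying \eqref{relation} to lifts of tangent vectors of $U$ that move only $x_i$, we see that $z_iW_i$ maps into $Q_0$. By \eqref{transverse}, $z_iQ_0\subseteq Q_0$ for all $i\ge1$. The $z_i$ generate the algebra $\oo_T$, so $Q_0$ is a submodule. Since it generates $Q_j$, it equals $Q_j$.
\end{proof}

Call a finite subscheme of a smooth $n$-fold \emph{nodal} if at each of its points there are analytic coordinates $u_1,\dots,u_{n-2},x,y$ such that its ideal contains $u_1,\dots,u_{n-2}$ and $xy$. After adjusting $x$ and $y$, the ideal is then
\begin{equation}\label{normalform}
(u_1,\dots,u_{n-2},\ xy,\ x^a+y^b,\ x^{a+1}+y^{b'}),
\qquad a,b\ge1,\quad b'\in\{b,b+1\}.
\end{equation}
Indeed, work in $\cc\{x,y\}/(xy)$, and let $a$ and $b$ be the orders of the ideal on the two branches. A general element of the ideal becomes $x^a+y^b$ after reparametrizing the branches. The ideal lies between $(x^a+y^b)$ and $(x^a,y^b)$, and the quotient of these two has length one. In particular, there are only finitely many nodal schemes of a given length, up to isomorphism.

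The weights in the next proof select vertices of the Newton polytope of the resultant, which is described in \cite[Chapter 12]{GKZ}.

\begin{lemma}\label{nodal}
Suppose that the fiber $\Phi=\pi^{-1}(p)$ is a finite nodal subscheme of $X^\circ$. Suppose also that $T_pP\to Q_j$ is surjective, where $j$ is the inclusion of $\Phi$. Then $(P,X')$ is log canonical at $p$.
\end{lemma}

\begin{proof}
Let $t\colon(X,\Phi_{\mathrm{red}})\to(\cc^{n+1},0)$ be the multigerm of $\pi$. Surjectivity of $T_pP\to Q_j$ is Mather's criterion for stability, and it implies that every unfolding of $t$ is trivial (see \cite{Mather69}, and \cite[Chapters 3 and 4]{MN} for the holomorphic case).

Let $t_\lambda$, $\lambda\in(\cc^m,0)$, be any deformation of $t$. Let $\mathcal D\subset\cc^{n+1}\times\cc^m$ be the image divisor of the finite map $(z,\lambda)\mapsto(t_\lambda(z),\lambda)$. By triviality, $\mathcal D$ becomes $X'\times\cc^m$ after a change of coordinates. By (L1), it is enough to find one deformation for which $\mathcal D_0=\mathcal D|_{0\times\cc^m}$ is log canonical.

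If the scheme $\{t_\lambda(z)=0\}$ has the expected dimension $m-1$, then $\mathcal D_0$ is the push-forward of its cycle to $\cc^m$, by the projection formula. This scheme is unchanged when $t_\lambda$ is multiplied by an invertible matrix of functions. Two generating $(n+1)$-tuples of an ideal in a local ring differ by such a matrix. So at each point of $\Phi$ we may deform the generators \eqref{normalform} instead of $t$. We use disjoint sets of parameters at distinct points. By (L2), it suffices to make each point contribute a factor whose lowest weight part is a squarefree monomial.

Leave $u_1,\dots,u_{n-2}$ and $xy$ unchanged, and replace the last two generators by
\[
\varphi(x)+\tilde\varphi(y)-\alpha,\qquad \psi(x)+\tilde\psi(y)-\beta .
\]
Here $\varphi,\tilde\varphi,\psi,\tilde\psi$ are monic polynomials of degrees $a,b,a+1,b'$. The first two have constant term $\alpha$, and the last two have constant term $\beta$. The parameters are $\alpha$, $\beta$ and all the other non-leading coefficients. The zero scheme is reduced of the expected dimension. It has one component for each branch of $xy=0$, and its push-forward is the divisor of
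\begin{equation}\label{product}
\operatorname{Res}(\varphi,\psi)\cdot\operatorname{Res}(\tilde\varphi,\tilde\psi).
\end{equation}

Write $\varphi=\sum A_ix^{a-i}$ and $\psi=\sum B_lx^{a+1-l}$, with $A_0=B_0=1$. Take increasing sequences $(r_i)$ and $(v_l)$ of positive rational numbers, all distinct. Give $A_i$ the weight $r_1+\dots+r_i$ and $B_l$ the weight $v_1+\dots+v_l$. By the Newton polygon, the roots of $\varphi$ have weights $r_i$ and leading terms $-A_i/A_{i-1}$, and likewise for $\psi$. In each difference of a root of $\varphi$ and a root of $\psi$, the root of smaller weight dominates. So the lowest weight part of $\operatorname{Res}(\varphi,\psi)$ is
\[
\pm\prod_i\Bigl(\frac{A_i}{A_{i-1}}\Bigr)^{\#\{l\,:\,v_l>r_i\}}
\prod_l\Bigl(\frac{B_l}{B_{l-1}}\Bigr)^{\#\{i\,:\,r_i>v_l\}} .
\]
If
\[
v_1<v_2<r_1<v_3<r_2<\dots<v_{a+1}<r_a,
\]
this is $\pm A_1\cdots A_{a-1}B_2\cdots B_{a+1}$. It is squarefree and does not involve $\alpha=A_a$.

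The same formula applies to $\tilde\varphi$ and $\tilde\psi$, with sequences $(\tilde r_i)$ and $(\tilde v_l)$. If these two sequences alternate and their largest term is $\tilde v_{b'}$, we get a squarefree monomial that does not involve $\beta$. The lowest weight part of \eqref{product} is then squarefree.

It remains to make the two weights assigned to $\alpha$ agree, and also the two assigned to $\beta$. Choose $(r_i)$ and $(\tilde r_i)$ with $\sum r_i=\sum\tilde r_i=1$. Take $v_1=r_1/2$ and $v_{i+1}$ slightly smaller than $r_i$, so that $\sum v_l>1$. For $(\tilde v_l)$, take one number slightly larger than each $\tilde r_i$ and, if $b'=b+1$, one more number close to $0$. We may then assume that $\sum\tilde v_l<\sum v_l$. Finally, increase $\tilde v_{b'}$ until these sums are equal.
\end{proof}

\begin{theorem}\label{lc}
Assume that $n\le12$, or that $X$ has embedding dimension at most $n+2$ at a general point of $C$. Then for general $\xx$, no irreducible subvariety of the non-lc locus of $(P,X')$ properly contains $\pi(C)$.
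\end{theorem}

\begin{proof}
Consider the schemes
\[
T_1=\Spec\cc[x,y,z]/(x,y,z)^2,\qquad T_2=\Spec\cc[x,y]/(x^2,xy^2,y^3).
\]
The lengths of the finite linear sections of $X$ are bounded. Take $\xx$ so general that Lemma \ref{position} holds for general $c$, and that Lemma \ref{stable} holds for $T_1$, for $T_2$, and for the finitely many nodal schemes of length within this bound.

Suppose that $V\supsetneq\pi(C)$ is an irreducible subvariety of the non-lc locus. Then $\dim V\ge2$, and Lemma \ref{stable} applies to $V$ by Lemma \ref{position}(2). Let $c\in C$ be general. By Lemma \ref{position}(1) and properness, the fibers of $\pi$ over points near $\pi(c)$ are finite and lie near $c$. Hence for general $p\in V$ the fiber $\Phi_p$ is a non-empty finite subscheme of $X^\circ$.

We claim that $\Phi_p$ is nodal for general $p\in V$. Under the assumption on the embedding dimension, Lemma \ref{position}(3) and semicontinuity show that $\Phi_p$ has embedding dimension at most one at each point, so it is nodal.

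Now assume that $n\le12$. A finite scheme that is not nodal contains a copy of $T_1$ or $T_2$. This is clear at a point of embedding dimension at least three. At a point of embedding dimension two, the scheme is defined by an ideal $I\subseteq(x,y)^2\subset\cc\{x,y\}$. If some element of $I$ has non-degenerate quadratic part, the scheme is nodal there by the Morse lemma. Otherwise the quadratic parts form a linear space of squares, so $I\subseteq(x^2)+(x,y)^3$ in suitable coordinates.

The scheme $T_1$ has length $4$ and a $9$-dimensional space of derivations. The scheme $T_2$ has length $5$, and any assignment
\[
x\mapsto\text{an element of }\langle x,xy,y^2\rangle,\qquad
y\mapsto\text{an element of }\langle x,y,xy,y^2\rangle
\]
defines a derivation. So in both cases \eqref{lengthQ} gives $\dim Q_j\ge12$. If the general $\Phi_p$ contained $T_1$ or $T_2$, Lemma \ref{stable} would give
\[
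12\le\dim Q_j\le n+1-\dim V\le n-1\le11 .
\]
This proves the claim.

Only finitely many isomorphism types can occur, so $\Phi_p$ is isomorphic to one fixed nodal scheme $T$ for general $p\in V$. Any closed embedding $T\hookrightarrow\Phi_p$ is then an isomorphism. By Lemmas \ref{stable} and \ref{nodal}, $(P,X')$ is log canonical at a general point of $V$, a contradiction.
\end{proof}

\section{Regularity bound: Conical varieties}\label{special}

This section and the next prove the following statement.

\begin{theorem}\label{vanishing}
Let $X$ be as in Theorem \ref{main}, with $n\ge2$. Unless $X$ is a smooth scroll over a curve, we have $H^1(X,\oo_X(k))=0$ for all $k\ge d-e-n$.
\end{theorem}

We first draw the consequences. Let $X_1$ be a general hyperplane section of a non-degenerate normal variety $X$ with $n\ge2$. It is normal and non-degenerate, with the same $d$ and $e$. The restriction sequence and Serre vanishing give, for $i\ge2$,
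\begin{equation}\label{section}
H^{i-1}(\oo_{X_1}(k+1))=0\ \text{ for all }k\ge k_0
\quad\Longrightarrow\quad
H^i(\oo_X(k))=0\ \text{ for all }k\ge k_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. The smooth case, which includes $n=1$, is \cite[Theorem B]{KP}. If $X$ is singular, then $n\ge2$, and Theorem \ref{vanishing} gives $H^1(\oo_X(k))=0$ for $k\ge d-e-2$. Together with \eqref{section}, this yields
\begin{equation}\label{induction}
\reg(\oo_X)\le\max\{\reg(\oo_{X_1}),\,d-e-1\}.
\end{equation}
Since $X_1$ has isolated singularities, $\reg(\oo_{X_1})\le d-e$ by induction.
\end{proof}

\begin{corollary}\label{slices}
Let $X\subseteq\pp^N$ be any non-degenerate normal projective variety, and put $\sigma=\dim\Sing(X)$. Let $i\ge1$. Assume that $i>\sigma$, or that $i=\sigma$ and $n-\sigma\le11$. Then $H^i(X,\oo_X(k))=0$ for all $k\ge d-e-i$.
\end{corollary}

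\begin{proof}
We may assume that $i\le n$. The section of $X$ by $i-1$ general hyperplanes satisfies the hypotheses of Theorem \ref{main}, under (a) or (b). Now apply \eqref{section} repeatedly.
\end{proof}

For conical varieties, Theorem \ref{vanishing} holds in a stronger form, with no assumption on the singular locus.

\begin{proposition}\label{conical}
If $X\subseteq\pp^N$ is normal and conical, then $H^1(X,\oo_X(k))=0$ for all $k\in\mathbb{Z}$.
\end{proposition}

\begin{proof}
Let $Y\subseteq\pp^{N-2}$ be the closure of the image of $X$ under a projection from a line, chosen with $\dim Y<n$. The homogeneous coordinate rings satisfy $S_X=S_Y[u,v]/\mathfrak q$ for a prime ideal $\mathfrak q$ with $\mathfrak q\cap S_Y=0$. Let $K$ be the fraction field of $S_Y$ and let $R\subset K$ be the normalization of $S_Y$. Put
\[
\mathfrak p=\mathfrak qK[u,v]\cap R[u,v],\qquad S=R[u,v]/\mathfrak p .
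\]
Then $S$ is a finite birational graded extension of $S_X$. Since $X$ is normal, $S/S_X$ has finite length. Therefore $\bigoplus_kH^1(\oo_X(k))\simeq H^2_{\mathfrak m}(S)$, where $\mathfrak m$ is the irrelevant ideal. It suffices to show that $S$ has depth at least three.

The dimension of $R$ is $n-1$ or $n$. In the first case $\mathfrak p=0$, and $S=R[u,v]$ has depth at least three because $R$ is a domain of positive dimension.

In the second case $\mathfrak qK[u,v]$ has height one, so it is generated by one polynomial $\varphi$. Gauss's lemma, applied at each height one prime of $R$, gives
\[
\mathfrak p=\varphi\cdot\mathfrak a[u,v],\qquad\text{where }
\mathfrak a=\{a\in K\mid a\varphi\in R[u,v]\}.
\]
The ring $R$ is normal of dimension $n\ge2$, and $\mathfrak a$ is a reflexive $R$-module. So both have depth at least two. Hence $R[u,v]$ and $\mathfrak p$ have depth at least four, and their quotient $S$ has depth at least three.
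\end{proof}

\section{Double-point divisors and singular curves: General case}\label{general}

Let $X$ be as in Theorem \ref{vanishing}, and not a smooth scroll. By Proposition \ref{conical}, we may assume that $X$ is not conical, so $e\ge2$. The assertion is clear for the Veronese surface, which we also exclude. By Lemma \ref{nonconical}, Theorem \ref{noma} applies to $X$. Moreover,
\[
\Sigma=\Sing(X)\cup\mathcal{C}(X)
\]
is closed, of dimension at most one and of codimension at least two in $X$.

Fix a dense open set $U\subseteq X^s$ on which the sections $\tau_\xx$ are regular and the conclusion of Theorem \ref{lc} holds for every curve in $\Sing(X)$.

\begin{proposition}\label{subscheme}
There is a closed subscheme $Z\subset X$, supported in $\Sigma$, with the following properties.
\begin{enumerate}
\item $H^i(X,\ii_Z(k))=0$ for all $i>0$ and $k\ge d-e-n$.
\item For $\xx\in U$ and $0<\varepsilon\ll1$, we have $\jj(P,(1-\varepsilon)X')\cdot\oo_X\subseteq\ii_Z$ on $X\setminus\Pi$.
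\end{enumerate}
\end{proposition}

\begin{proof}
The sections $\tau_\xx$ with $\xx\in U$ span a finite-dimensional space, and they have no common zero on $X\setminus\Sigma$. Choose a resolution $f\colon Y\to X$ that is an isomorphism over $X\setminus\Sigma$, resolves the rational map defined by these sections, and makes $E=f^{-1}(\Sigma)_{\mathrm{red}}$ a simple normal crossing divisor. View the $\tau_\xx$ as rational sections of $(d'-n-2)f^*H-K_Y$. Let $B$ be the coefficientwise minimum of their divisors. It is supported on $E$, and it need not be effective. Then
\[
(d'-n-2)f^*H-K_Y\sim B+M
\]
with $|M|$ base point free. We take $M$ general, so that $E+M$ is reduced with simple normal crossings.

Since $X$ is normal and $E$ is exceptional, $f_*\oo_Y(E-B)$ is an ideal sheaf, trivial outside $\Sigma$. Let $Z$ be the subscheme it defines.

(1) We have
\[
E-B+kf^*H\sim K_Y+E+M+(k-d+e+n+1)f^*H ,
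\]
so the assertion follows from Theorem \ref{AF}.

(2) Let $x\in X\setminus\Pi$. Take affine coordinates $t_0,\dots,t_n$ at $\pi(x)$ and an equation $F$ of $X'$. For a germ $g\in\jj(P,(1-\varepsilon)X')_{\pi(x)}$, consider the form
\[
\Omega=g\,\frac{dt_0\wedge\dots\wedge dt_n}{F}.
\]
By the definition of the multiplier ideal, $\Omega$ has at most simple poles on a log resolution of $(P,X')$, along a simple normal crossing divisor. So its residue on the strict transform of $X'$ has logarithmic poles. This property persists under further blow-ups. Hence the residue has order at least $-1$ along every prime divisor over $X'$ whose center contains $\pi(x)$.

By the definition of $\tau_\xx$, this residue is $g/\tau_\xx$, up to a local trivialization of $\oo_P(1)$. For each component $G$ of $E$ with $x\in f(G)$ we obtain
\[
\ord_G(g)\ge\ord_G(\tau_\xx)-1\ge\ord_G(B)-1 .
\]
Thus $g$ lies in the stalk of $f_*\oo_Y(E-B)$ at $x$.
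\end{proof}

A single projection need not embed $Z$, even generically. The next proof uses all of them together.

\begin{proposition}\label{H1Z}
We have $H^1(Z,\oo_Z(k))=0$ for all $k\ge d-e-n$.
\end{proposition}

\begin{proof}
We may assume that $\dim Z=1$, so that $n\ge3$.

We first claim that for three general linear forms $h_0,h_1,h$ on $\pp^N$, there is $\xx\in U$ such that all three vanish on $\Pi$. Consider the tuples $(\xx,h_0,h_1,h)$ in which $x_1,\dots,x_s$ are linearly independent points of $X$ and the three forms vanish at these points. They form a vector bundle over an open subset of $X^s$, hence an irreducible variety. This variety dominates the space of triples of linear forms, because the section of $X$ by three general hyperplanes spans $\pp^{N-3}$ and $N-3\ge e$. So its dense open subset defined by $\xx\in U$ also dominates, as claimed.

Fix general $h_0$ and $h_1$. They have no common zero on $Z$, so $\{h_0\neq0\}$ and $\{h_1\neq0\}$ give an affine cover of $Z$. Thus $H^1(\oo_Z(k))$ is spanned by the \v{C}ech classes of the fractions $g/(h_0h_1)^m$, where $g$ is a form of degree $k+2m$. In characteristic zero, the powers of the linear forms in any dense open set span all forms of a given degree. It is therefore enough to show that
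\[
\xi=\Bigl[\frac{h^{k+2m}}{(h_0h_1)^m}\Bigr]\in H^1(\oo_Z(k))
\]
vanishes for general $h$.

Choose $\xx\in U$ as in the claim. Then $Z\cap\Pi=\emptyset$, and $h_0,h_1,h$ are pulled back from linear forms on $P$. Let $Z'\subset P$ be the scheme-theoretic image of $Z$. The forms $h_0$ and $h_1$ have no common zero on $Z'$. So the same fraction defines a class in $H^1(\oo_{Z'}(k))$, and its pull-back is $\xi$.

By Proposition \ref{subscheme}(2), $Z'$ is a subscheme of the scheme $W$ defined by $\jj(P,(1-\varepsilon)X')$. Every irreducible curve in $Z'$ has the form $\pi(C)$ with $C\subseteq\Sing(X)$, and it is an irreducible component of $W$ by Theorem \ref{lc}. Since
\[
k\ge d-e-n=d'-n-1>(1-\varepsilon)d'-n-2,
\]
Lemma \ref{curves} gives $H^1(\oo_{Z'}(k))=0$. Hence $\xi=0$.
\end{proof}

Propositions \ref{subscheme}(1) and \ref{H1Z} give $H^1(\oo_X(k))=0$ for $k\ge d-e-n$. This completes the proof of Theorem \ref{vanishing}.

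\section{The extremal case}\label{equality}

As in \cite{MPS}, we reduce to the smooth case, where Theorem \ref{extremal} is part of \cite[Theorem B]{KP}.

\begin{proof}[Proof of Theorem \ref{extremal}]
Suppose that $\reg(\oo_X)=d-e$. The hypotheses of Theorem \ref{main} on the singularities do not depend on the embedding. Applying that theorem to the embedding by the complete linear system $|H|$ shows that $X$ is linearly normal. If $X$ is singular, \eqref{induction} and Theorem \ref{main} give $\reg(\oo_{X_1})=d-e$. Repeating this, we reach a smooth linear section with the same $d$ and $e$ and with regularity $d-e$. By the smooth case, $e=1$ or $d\le e+2$.

Conversely, a hypersurface has $\reg(\oo_X)=d-1$. In all cases $\reg(\oo_X)\ge1$, because a general curve section $\Gamma$ has degree at least two and so $H^1(\oo_\Gamma(-1))\neq0$. With Theorem \ref{main}, this settles the case $d=e+1$.

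Finally, let $X$ be linearly normal with $d=e+2$. If $\oo_X$ were $1$-regular, the ideal sheaf of $X$ would be $2$-regular. This forces $d=e+1$ by \cite{EG}, a contradiction. Hence $\reg(\oo_X)=2=d-e$.
\end{proof}

\end{document}
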